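# Linear-time simulation of shallow quantum kernels using signed random features

Claude

*Autonomous unpublished manuscript*

**Abstract:** Classical simulators for quantum kernels usually treat each pair of data samples separately, so their cost is quadratic in the number of samples $N$. Known sketching methods avoid this cost when the circuit has a special structure, such as a product or a chain. Here we remove the quadratic cost for every constant-depth feature map on $n$ qubits, with arbitrary connectivity and arbitrary dependence of the gates on the data. We prove that each such kernel is uniformly within $\varepsilon$ of a signed mixture of Fourier features whose total weight is independent of $n$. The weight is $\exp(O(\log^4(1/\varepsilon)))$ in general, and polynomial in $1/\varepsilon$ for a class that contains block product states. At any fixed accuracy, a classical computer can therefore produce an entrywise approximation of the whole kernel matrix, in factored form, in time $O(Nn\log N)$. This is within a logarithmic factor of the input size. All results are analytical.

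## Introduction

The quantum kernel method encodes data into quantum states and passes their fidelities to a classical learner, such as a support vector machine (SVM) [1, 2]. Classical simulation is needed both to test these models at realistic sizes and to decide where quantum hardware could help. Suzuki *et al.* [3] designed a shallow feature map that factorizes into blocks of $b$ qubits and simulated it on a CPU–FPGA platform with up to 780 features. Their simulator takes $O(N^2(n/b)2^b)$ operations. It relies on the absence of entanglement between blocks, and it visits every pair of samples.

The first restriction has since been relaxed. Tensor-network simulators handle qubits entangled along a chain [4, 5]. Following work on shallow circuits by Bravyi and co-workers [6, 7], Coudron *et al.* [8] recently showed that output probabilities of any constant-depth circuit can be estimated to additive error $\varepsilon$ in time $\mathrm{poly}(n,1/\varepsilon)$. This gives the best general bound that we know for a shallow kernel matrix, $N^2\,\mathrm{poly}(n,1/\varepsilon)$. The factor $N^2$ remains in all these methods.

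For classical shift-invariant kernels, random Fourier features remove that factor by assigning a short vector to each sample [9]. Quantum kernels are generally not shift invariant. Existing extensions need conditions on the Fourier spectrum of the model or, in general, exponentially many features [10, 11]. Tensor sketches work for product states and matrix product states [12–14], but they require a tensor network that can be contracted efficiently. Shallow circuits on grids or expanders need not provide one.

In this paper, we construct random features for all constant-depth quantum kernels. Their number is independent of $n$, and they are computed from one sample in time linear in $n$. To our knowledge, no construction with these properties was known.

We first state the theorem and apply it to kernel matrices and classification. We then discuss its limitations. The construction is given in Methods, and its supporting propositions are proved in Supplementary Notes 1–4.

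## Results

**Quantum kernels from shallow circuits.** A feature map of depth $\tau$ is a family of states $|\psi(x)\rangle=U(x)|0^{\otimes n}\rangle$, where $U(x)$ has $\tau$ layers of disjoint one- and two-qubit gates. The positions of the gates are fixed but otherwise unrestricted. Their matrices may be any functions of $x$. The kernel is

$$K(x,y)=|\langle\psi(x)|\psi(y)\rangle|^2. \tag{1}$$

A sample is given by its list of gates. We count real arithmetic, elementary functions and uniform random draws at unit cost. The letter $C$ denotes a constant that depends only on $\tau$ and may change between occurrences. The constants in $O(\cdot)$ may also depend on $\tau$.

Join two qubits if some gate acts on both. This graph has degree at most $\tau$. Write $S[r]$ for the set of qubits within distance $r\tau$ of a set $S$, and $j[r]$ for $\{j\}[r]$.

Our bound improves for a subclass of feature maps. For $\mu\ge1$, call a feature map **$\mu$-regular** if there are commuting projectors $h_1(x),\dots,h_n(x)$ with the following properties. Each $h_j(x)$ is supported on $j[1]$ and computable in constant time, their common kernel is spanned by $|\psi(x)\rangle$, and

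$$K(x,y)\le\exp\Big(1-\mu^{-1}\sum_j\|h_j(x)-h_j(y)\|^2\Big)\quad\text{for all }x,y. \tag{2}$$

Here $\|\cdot\|$ is the operator norm.

**Signed random features.** Our main result is the following.

**Theorem 1.** *Fix $\tau$ and let $0<\varepsilon\le1/2$. For every feature map of depth $\tau$, there are a real vector-valued function $\Phi$, a number $W$, and a jointly distributed random sign $\sigma$ and random vector $\omega$ such that*

$$\Big|K(x,y)-W\,\mathbb E\big[\sigma\cos\big(\omega\cdot(\Phi(x)-\Phi(y))\big)\big]\Big|\le\varepsilon\quad\text{for all }x,y. \tag{3}$$

*The weight can be chosen as follows.*

*(a) With no further assumption, $W=\exp(O(\log^4(1/\varepsilon)))$. Each coordinate of $\Phi(x)$ then depends only on a reduced state of $|\psi(x)\rangle$ on $O(\log^2(1/\varepsilon))$ qubits.*

*(b) If the map is $\mu$-regular, $W=(2\mu)^{O(\log(1/\varepsilon))}$. This is $\mathrm{poly}(1/\varepsilon)$ for constant $\mu$.*

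*In both cases, the dimension of $\Phi$, the time to evaluate $\Phi(x)$ and the expected time to draw $(\sigma,\omega)$ are at most $nW^{O(1)}$.*

Signed Fourier features have been used for indefinite classical kernels [15], and Gaussian kernels on reduced states appear as projected quantum kernels [16]. Theorem 1 gives such a representation of the global fidelity itself, with a weight that does not grow with $n$.

**The kernel matrix in linear time.** Draw $M$ independent pairs $(\sigma_r,\omega_r)$ and set

$$F(x)=\sqrt{W/M}\,\big(\cos(\omega_r\cdot\Phi(x)),\ \sin(\omega_r\cdot\Phi(x))\big)_{r=1}^{M}. \tag{4}$$

Let $\mathsf S$ be the diagonal matrix that lists each $\sigma_r$ twice, and put $\tilde K(x,y)=F(x)^{\mathrm T}\mathsf SF(y)$.

**Corollary 2.** *Let $M=\lceil2W^2\varepsilon^{-2}\log(2N^2/\delta)\rceil$. For any samples $x_1,\dots,x_N$, with probability at least $1-\delta$,*

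$$\max_{i,j}|K(x_i,x_j)-\tilde K(x_i,x_j)|\le2\varepsilon .$$

*All the vectors $F(x_i)$ are obtained in expected time $Nn\log(2N/\delta)\,(W/\varepsilon)^{O(1)}$.*

*Proof.* Each $\tilde K(x_i,x_j)$ is an average of $M$ independent variables in $[-W,W]$, whose mean is the approximation in Eq. (3). Apply Hoeffding's inequality and a union bound. $\square$

| Method | Feature maps | Cost for $N$ samples |
|---|---|---|
| CPU–FPGA simulator [3] | blocks of $b$ qubits | $O(N^2(n/b)2^b)$ |
| Tensor networks [4, 5] | chains of small bond dimension | $N^2\,\mathrm{poly}(n)$ |
| Tensor sketches [12–14] | products, chains of small bond dimension | $N\,\mathrm{poly}(n,1/\varepsilon,\log N)$ |
| Coudron *et al.* [8] | all of constant depth | $N^2\,\mathrm{poly}(n,1/\varepsilon)$ |
| **This work** | all of constant depth | $Nn\log N\cdot e^{O(\log^4(1/\varepsilon))}$ |
| **This work** | regular with constant $\mu$, any connectivity | $Nn\log N\cdot\mathrm{poly}(1/\varepsilon)$ |

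The general bound is $N^{1+o(1)}n$ whenever $\log(1/\varepsilon)=o(\log^{1/4}N)$.

No improvement in the time per entry could give this result. Take $N$ basis states that are distinct, except possibly for one repeated pair. A classical algorithm that sees only kernel entries needs $\Omega(N^2)$ of them to find that pair.

The factor $\log N$ in the number of features is also necessary. Distinct basis states have the identity as their kernel matrix. Every entrywise $\varepsilon$-approximation of the identity has rank $\Omega(\log N/(\varepsilon^2\log(1/\varepsilon)))$ when $1/(2\sqrt N)\le\varepsilon<1/4$ [17].

**Feature maps with polynomial cost.** Three families are regular with constant $\mu$.

*Block product states.* For the map of Ref. [3] with fixed block size, assign the projector $1-|\psi_B\rangle\langle\psi_B|$ to one qubit of each block $B$, and zero to the others. If $K_B$ is the fidelity of that block, the sum in Eq. (2) equals $\sum_B(1-K_B)$. Since $K=\prod_BK_B$, we may take $\mu=1$.

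*Kernels with Gaussian decay.* The projectors

$$Q_j(x)=U(x)\,|1\rangle\langle1|_j\,U(x)^\dagger \tag{5}$$

commute, are supported on $j[1]$, and have common kernel $|\psi(x)\rangle$. Each $Q_j$ depends on at most $C$ gates $U_g$, and each gate affects at most $C$ of them. Hence $\sum_j\|Q_j(x)-Q_j(y)\|^2\le C\sum_g\|U_g(x)-U_g(y)\|^2$. A map satisfying $K\le\exp(1-c\sum_g\|U_g(x)-U_g(y)\|^2)$ is therefore regular with $\mu=\max(1,C/c)$.

*The encoding of Ref. [3] without blocks.* Apply $R_y(s_j)R_z(s_j)H$ to each qubit, then any fixed constant-depth CNOT circuit, and then $R_z(s_j)$. Assume $|s_j|\le s_0<\pi/4$, which includes the scale $0.6$ selected for multiclass classification in Ref. [3]. The output distribution is a fixed permutation of a product distribution with bit probabilities $\frac12+\frac14\sin2s_j$. Quantum fidelity is at most classical fidelity, and two bits with total variation distance $v$ have fidelity at most $1-v^2$. Thus $K\le\exp(-\frac14\cos^2(2s_0)\|s-s'\|_2^2)$, and the previous case applies.

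**Classification.** The decision function of a trained SVM is $\sum_ia_iK(x_i,x)$ plus an offset. The single vector $\mathsf S\sum_ia_iF(x_i)$ reproduces it at a given test point within $2\varepsilon\|a\|_1$, with high probability.

The features also give sublinear nearest-neighbor search under the fidelity. For each fixed $c>1$, a $c$-approximate Euclidean nearest neighbor can be found in time $N^{1-\Omega_c(1)}$ after subquadratic preprocessing, up to factors polynomial in the dimension [18]. We have $\|F(x)-\mathsf SF(x_i)\|_2^2=2W-2\tilde K(x,x_i)\le4W$. Taking $c^2=1+\varepsilon/(2W)$ therefore returns, with high probability, a sample whose fidelity with $x$ is within $5\varepsilon$ of the maximum.

## Discussion

We have shown that, at fixed depth and accuracy, simulating a quantum kernel matrix requires neither a block structure nor a pass over all pairs of samples. Suzuki *et al.* observed that their kernel performs much like a Gaussian kernel [3], and later work related quantum kernels at small bandwidth to classical ones [19, 20]. Theorem 1 is a structural counterpart that holds at every bandwidth: after a local change of variables, each shallow fidelity kernel is approximately shift invariant, with bounded spectral weight. It does not imply that a single Gaussian kernel attains the same test accuracy.

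The improvement is asymptotic. Our constants grow rapidly with the depth, and we claim no speedup over existing hardware at present data sizes. For a single entry at inverse-polynomial accuracy, Ref. [8] gives a better bound than part (a). For product states, tensor sketches have a better dependence on $\varepsilon$. A CNOT ladder through all the qubits has linear depth and lies outside our theorem, although matrix product methods cover it.

Two questions remain open. One is whether a polynomial weight is possible without regularity. The other is whether comparably efficient features of another form can give a positive semidefinite approximation, since $\tilde K$ may be indefinite.

## Methods

**Local comparison of two states.** For a pair $(x,y)$ and any function $f$, write $\Delta f=f(x)-f(y)$. Let $\rho_S(x)$ be the reduced state on $S$, and let $\langle A\rangle_x=\langle\psi(x)|A|\psi(x)\rangle$. The Frobenius and trace norms are $\|\cdot\|_F$ and $\|\cdot\|_1$. Put

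$$L=\lceil\log(1/\varepsilon)\rceil,\qquad q_j=\langle Q_j(y)\rangle_x,\qquad q=\sum_jq_j .$$

**Proposition 1** (Light cones).

*(i) If $A$ is Hermitian and supported on $S$, $A|\psi(y)\rangle=0$, and $R\supseteq S[2]$, then*

$$\langle A\rangle_x=\frac{\operatorname{Tr}(\Delta\rho_R\,A\,\Delta\rho_R)}{\operatorname{Tr}\rho_R(x)^2}. \tag{6}$$

*(ii) $\|\Delta\rho_S\|_1^2\le4\sum_{j\in S[1]}q_j$ for every $S$, and $q_j\le C\|\Delta\rho_{j[3]}\|_F^2$.*

*(iii) $K\le e^{-q/C}$.*

Part (iii) is the standard independence bound [7, 8]. Equation (6) is what makes our errors scale with the distance between two samples instead of with $n$.

**A stable parent Hamiltonian.** Very different circuits can prepare nearly equal states, so the projectors $Q_j$ need not vary slowly with the state. We replace them with operators built from reduced states, which are known to determine a shallow state [21].

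A *parent system* with parameters $\eta\in[0,1]$ and $\mu\ge1$ consists of operators $h_j(x)$ on $j[3]$ and $\hat h_j(x)$ on $j[1]$. All lie between $0$ and $1$, and each $\hat h_j$ is computable in constant time. We require:

- **(P1)** $h_j(x)|\psi(x)\rangle=0$ and $H(x):=\sum_jh_j(x)\succeq1-|\psi(x)\rangle\langle\psi(x)|$.
- **(P2)** $\|h_j(x)-\hat h_j(x)\|\le\eta$.
- **(P3)** $K\le\exp(1-\mu^{-1}\sum_j\|\Delta\hat h_j\|^2)$.

A $\mu$-regular map has a parent system with $\hat h_j=h_j$ and $\eta=0$.

**Proposition 2** (Regularization). *For every $0<\eta\le1$, every feature map has a parent system with $\mu=C\eta^{-4}$ in which $\hat h_j$ is a function of $\rho_{j[1]}$.*

Given a parent system, define

$$D^2=\sum_j\|\Delta\rho_{j[3]}\|_F^2+\mu^{-1}\sum_j\|\Delta\hat h_j\|_F^2,\qquad V=q+\sum_j\|\Delta\hat h_j\|^2 .$$

Then $D^2=\|\Delta\Phi_0\|_2^2$ for a real vector $\Phi_0(x)$ of length $O(n)$. Proposition 1 and (P3) give

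$$q\le CD^2,\qquad V\le C\mu D^2,\qquad K\le e^{1-D^2/C}. \tag{7}$$

For the last bound, note that one of the two terms defining $D^2$ is at least $D^2/2$.

Fix $t=O(L)$, with $t\ge1$, such that $D^2\ge t/3$ implies $K\le\varepsilon$. This choice is independent of $\eta$ and $\mu$. Call a pair *near* if $D^2\le t$.

**Reduction to cumulants.** Define $\kappa_l(x,y)$ by the formal power series

$$\langle e^{zH(y)}\rangle_x=\exp\Big(\sum_{l\ge1}\kappa_lz^l\Big). \tag{8}$$

Cluster expansions of such quantities are well established [22, 23]. We need an additional property: up to a small error, each $\kappa_l$ is a shift-invariant function of local features.

**Proposition 3** (Cumulants). *For each $l\ge1$ there is a function*

$$\hat\kappa_l(x,y)=\sum_{\alpha\in I_l}c_\alpha(\Delta\theta_\alpha)^{d_\alpha},\qquad d_\alpha\in\{2,3\}, \tag{9}$$

*with real constants $c_\alpha$ and real functions $|\theta_\alpha|\le1/2$, such that for all pairs*

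$$|\kappa_l|\le C^lq,\qquad|\kappa_l-\hat\kappa_l|\le C^l\eta q,\qquad\sum_{\alpha\in I_l}|c_\alpha|(\Delta\theta_\alpha)^2\le C^lV. \tag{10}$$

*Both $|I_l|$ and $\sum_\alpha|c_\alpha|$ are at most $nC^l$, as is the time to compute all $c_\alpha$ and $\theta_\alpha(x)$. Each $\theta_\alpha$ depends only on the reduced state and the operators $\hat h_j$ within a set of $O(l)$ qubits.*

We recover the kernel from the cumulants with a polynomial filter, a standard way to approximate ground-state projectors (see, e.g., Ref. [24]).

**Proposition 4** (Filter). *There is a polynomial $p(s)=\sum_{l=0}^kp_ls^l$, independent of $\eta$ and $\mu$, such that $\sum_ll!\,|p_l|\le C^k$ and $|\langle p(H(y))\rangle_x-K|\le\varepsilon$ on near pairs. One can take $k=\Theta(L^2)$ for any parent system, and $k=\Theta(L)$ for that of a regular map.*

**Fourier kernels.** A *Fourier kernel of weight $W$* is a function $\mathbb E[w\,e^{i\omega\cdot\Delta\Phi}]$, where $(w,\omega)$ is random, $w$ is complex and $|w|\le W$. Its modulus is at most $W$.

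Weights add under sums: choose a summand with probability proportional to its weight. They multiply under products: add independent frequencies. Averaging over a parameter preserves a common bound on the weight.

**Proposition 5** (Exponentials). *Let $g=\sum_{\alpha\in I}c_\alpha(\Delta\theta_\alpha)^{d_\alpha}$, with complex $c_\alpha$, $d_\alpha\in\{2,3\}$ and real $|\theta_\alpha|\le1/2$. Let $t\ge1$ and $0<\delta<1$. There is a Fourier kernel in the coordinates $\theta_\alpha$, of weight $(e^t/\delta)^{O(1)}$, that is within $\delta$ of $e^g$ whenever $\sum_\alpha|c_\alpha|(\Delta\theta_\alpha)^2\le t$. It can be sampled in expected time $(1+|I|+\sum_\alpha|c_\alpha|)\,\mathrm{poly}(t+\log(1/\delta))$.*

**Proof of Theorem 1.** Take $k$ and $p$ from Proposition 4. On near pairs, $q\le Ct=O(k)$.

*Step I. Replacing the cumulants.* Put $g_z=\sum_{l\le k}\kappa_lz^l$ and $\hat g_z=\sum_{l\le k}\hat\kappa_lz^l$. Writing $[z^l]$ for a Taylor coefficient, Eq. (8) gives

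$$\langle p(H(y))\rangle_x=\sum_{l\le k}l!\,p_l\,[z^l]e^{g_z}.$$

Let $\hat K$ be the same expression with $\hat g_z$ in place of $g_z$. On a circle of sufficiently small constant radius, Eq. (10) gives $|g_z|\le q$ and $|g_z-\hat g_z|\le\eta q$. Hence $|e^{g_z}-e^{\hat g_z}|\le\eta qe^{2q}$ there. By Cauchy's estimate,

$$|\hat K-K|\le\varepsilon+C^k\eta\quad\text{on near pairs}.$$

In case (b), $\eta=0$. In case (a), apply Proposition 2 with $\eta=\varepsilon C^{-k}$, so that $\mu=e^{O(k)}$. In both cases $|\hat K-K|\le2\varepsilon$ on near pairs. Let $\Phi$ consist of $\Phi_0$ and all $\theta_\alpha$ with $\alpha\in I_1\cup\dots\cup I_k$.

*Step II. Approximation on near pairs.* By Eqs. (7) and (10), there is a radius $r=1/(C\mu)$ such that near pairs satisfy

$$\sum_{l\le k}r^l\sum_{\alpha\in I_l}|c_\alpha|(\Delta\theta_\alpha)^2\le t.$$

For $z$ uniform on the circle $|z|=r$, Cauchy's formula reads

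$$\hat K=\mathbb E_z\big[\xi(z)e^{\hat g_z}\big],\qquad\xi(z)=\sum_{l\le k}l!\,p_lz^{-l},\qquad|\xi(z)|\le(C\mu)^k.$$

Apply Proposition 5 to each $\hat g_z$ with $\delta=\varepsilon(C\mu)^{-k}$. We obtain a Fourier kernel $K_1$ of weight $W_1=(2\mu)^{O(k)}$ with $|K_1-K|\le3\varepsilon$ on near pairs.

*Step III. Suppressing the other pairs.* The Gaussian kernel $G=3^{-D^2/t}$ has weight 1. It is at least $2/3$ when $D^2\le t/3$, and at most $1/3$ when $D^2\ge t$. Set

$$\chi=\sum_{i>m/2}\binom miG^i(1-G)^{m-i},\qquad m=\lceil18\log(W_1/\varepsilon)\rceil .$$

Then $\chi$ takes values in $[0,1]$ and has weight at most $3^m$. Hoeffding's inequality gives $\chi\ge1-\varepsilon$ when $D^2\le t/3$, and $\chi\le\varepsilon/W_1$ when $D^2\ge t$.

On a near pair, either $1-\chi\le\varepsilon$ or $K\le\varepsilon$, so $|\chi K_1-K|\le3\varepsilon+(1-\chi)K\le4\varepsilon$. On any other pair, both $|\chi K_1|$ and $K$ are at most $\varepsilon$. Thus $\chi K_1=\mathbb E[we^{i\omega\cdot\Delta\Phi}]$ is within $4\varepsilon$ of $K$ everywhere, and its weight is at most $W=(2\mu)^{O(k)}$.

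*Step IV. Real form and cost.* Since $K$ is real and symmetric, we may take the real part and average over the exchange of $x$ and $y$. This gives $\mathbb E[\operatorname{Re}(w)\cos(\omega\cdot\Delta\Phi)]$. Draw a sign $\sigma$ with conditional mean $\operatorname{Re}(w)/W$. Replacing $\varepsilon$ by $\varepsilon/4$ yields Eq. (3).

In case (a), $\log W=O(k^2)=O(L^4)$. In case (b), $\log W=O(L\log2\mu)$. By Propositions 3 and 5, evaluating $\Phi$ and drawing $(\sigma,\omega)$ take expected time $nC^k\,\mathrm{poly}(\log W)\le nW^{O(1)}$. The locality claim in (a) follows from Propositions 2 and 3. $\square$

## Supplementary Note 1. Light cones and the parent Hamiltonian

Conjugation by $U(x)$ or $U(x)^\dagger$ sends an operator on $S$ to an operator on $S[1]$, and $|S[1]|\le C|S|$. Hence $\rho_S(x)$ can be computed in time $C^{|S|}$. For the same reason, expectations factorize over operators whose supports are pairwise more than $2\tau$ apart.

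Let $A$ be supported on $S$, and put $P=\prod_{i\in S[1]}(1-Q_i(x))$. This projector is supported on $S[2]$ and fixes $|\psi(x)\rangle$. Since $U(x)^\dagger PU(x)$ projects $S[1]$ onto the all-zero state,

$$PAP=\langle A\rangle_xP. \tag{A1}$$

*Proof of Proposition 1.* (i) We have $A\rho_R(y)=0=\rho_R(y)A$ and $P\rho_R(x)=\rho_R(x)=\rho_R(x)P$. Therefore

$$\operatorname{Tr}(\Delta\rho_RA\,\Delta\rho_R)=\operatorname{Tr}\big(\rho_R(x)PAP\rho_R(x)\big)=\langle A\rangle_x\operatorname{Tr}\rho_R(x)^2.$$

(ii) Let $\varrho$ be the reduced state of $U(y)^\dagger|\psi(x)\rangle$ on $S[1]$. A union bound gives $\langle0|\varrho|0\rangle\ge1-\sum_{j\in S[1]}q_j$. By the Fuchs–van de Graaf inequality, $\|\varrho-|0\rangle\langle0|\|_1^2\le4\sum_{j\in S[1]}q_j$. Every observable on $S$ pulls back under $U(y)$ to one on $S[1]$, so the same bound holds for $\|\Delta\rho_S\|_1^2$. The second claim follows from (i) with $A=Q_j(y)$ and $R=j[3]$, because $\operatorname{Tr}\rho_R^2\ge2^{-|R|}$.

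(iii) Color the qubits with a constant number $C_0$ of colors so that qubits of equal color are more than $4\tau$ apart. Measure all $Q_j(y)$ in the state $|\psi(x)\rangle$. All outcomes vanish with probability $K$, and outcomes within one color class are independent. Some class has $\sum q_j\ge q/C_0$, and for that class $K\le\prod(1-q_j)\le e^{-q/C_0}$. $\square$

*Proof of Proposition 2.* We suppress the argument $x$. For $\lambda>0$, define

$$\hat h_j=\lambda(\lambda+\rho_{j[1]})^{-1},\qquad P=\prod_{i\in j[2]}(1-Q_i),\qquad h_j=(1-P)\hat h_j(1-P).$$

These operators lie between $0$ and $1$ and have the required supports.

*Step I. Property (P1).* We have $h_j|\psi\rangle=0$ because $P$ fixes $|\psi\rangle$. The range of $Q_j$ lies in the kernel of $\rho_{j[1]}$, and $\hat h_j$ dominates the projector onto that kernel. Hence $\hat h_j\succeq Q_j$. Since $(1-P)Q_j=Q_j$, also $h_j\succeq Q_j$. Summing gives $H\succeq\sum_jQ_j\succeq1-|\psi\rangle\langle\psi|$.

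*Step II. Property (P2).* Let $r_i$ be the eigenvalues of $\rho_{j[1]}$. By Eq. (A1),

$$\|\hat h_jP\|^2=\langle\hat h_j^2\rangle_x=\sum_i\frac{r_i\lambda^2}{(\lambda+r_i)^2}\le2^{|j[1]|}\,\frac\lambda4.$$

As $\|h_j-\hat h_j\|\le2\|\hat h_jP\|$, the choice $\lambda=\eta^2/C$ suffices.

*Step III. Property (P3).* The resolvent identity gives $\|\Delta\hat h_j\|\le\lambda^{-1}\|\Delta\rho_{j[1]}\|$. By Proposition 1(ii), $\sum_j\|\Delta\hat h_j\|^2\le C\eta^{-4}q$. Now apply Proposition 1(iii). $\square$

## Supplementary Note 2. Shift-invariant form of the cumulants

*Proof of Proposition 3.*

*Step I. Cluster expansion.* Call two qubits adjacent if their distance is at most $8\tau$. This graph has bounded degree, so each qubit lies in at most $C^s$ connected sets of size $s$.

A *polymer* is a pair $\gamma=(S,\ell)$, where $S$ is nonempty and connected and $\ell\ge|S|$. Its size is $|\gamma|=\ell$. Two polymers are compatible if their sets are disjoint and nonadjacent. Define

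$$A_\gamma(y)=\frac1{\ell!}\sum h_{j_1}(y)\cdots h_{j_\ell}(y),$$

where the sum runs over words whose set of letters is exactly $S$. This operator is Hermitian, is supported on $S[3]$, annihilates $|\psi(y)\rangle$, and has norm at most $\ell^\ell/\ell!\le e^\ell$.

Expand $e^{zH(y)}$ into words, and split the letters of each word into connected components. Operators from different components commute and are uncorrelated. Subwords of lengths $\ell_1,\ell_2,\dots$ have $(\sum_i\ell_i)!/\prod_i\ell_i!$ interleavings. Consequently,

$$\langle e^{zH(y)}\rangle_x=\sum_{\text{compatible families}}\ \prod_\gamma w_\gamma,\qquad w_\gamma=z^{|\gamma|}\langle A_\gamma(y)\rangle_x .$$

The formal logarithm of this sum is $\sum_\Gamma c_\Gamma\prod_{\gamma\in\Gamma}w_\gamma$. Here $\Gamma$ runs over *clusters*, which are multisets of polymers with a connected incompatibility graph. The real coefficients $c_\Gamma$ do not depend on the weights. Let $|\Gamma|$ be the total size of a cluster, and let $S_\Gamma$ be the union of its sets, which is connected.

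We use the Kotecký–Preiss theorem [25] in the form of Ref. [26], Theorem 5.4. If positive weights on a finite set of polymers satisfy

$$\sum_{\gamma'\text{ incompatible with }\gamma}w_{\gamma'}e^{|\gamma'|}\le|\gamma|\quad\text{for all }\gamma,$$

then $\sum_{\Gamma\ni\gamma}|c_\Gamma|\prod_{\gamma'\in\Gamma}w_{\gamma'}\le w_\gamma e^{|\gamma|}$. At most $C^\ell$ polymers of size $\ell$ contain a given qubit. The hypothesis therefore holds for $w_\gamma=r_0^{|\gamma|}$ with a small constant $r_0$, and we obtain $|c_\Gamma|\le C^{|\Gamma|}$.

At most $C^l$ clusters of size $l$ contain a given qubit. Indeed, there are at most $C^l$ choices of $S_\Gamma$. The multisets of total size at most $l$ inside it number at most $r_0^{-l}\prod_\gamma(1-r_0^{|\gamma|})^{-1}\le C^l$, where the product runs over polymers inside $S_\Gamma$. They can be listed by backtracking. Each $c_\Gamma$ is computed by the usual recurrence for the logarithm of a power series, over the at most $2^l$ sub-multisets of $\Gamma$. The total time is $nC^l$.

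*Step II. Extracting two differences.* For a cluster $\Gamma=\{\gamma_1,\dots,\gamma_s\}$ of size $l$, put $R=S_\Gamma[5]$, so that $|R|\le Cl$. Applying Eq. (6) to the first polymer gives

$$\kappa_l=\sum_{|\Gamma|=l}c_\Gamma\,\frac{\operatorname{Tr}(\Delta\rho_R\,A_{\gamma_1}(y)\,\Delta\rho_R)}{\operatorname{Tr}\rho_R(x)^2}\prod_{i=2}^s\langle A_{\gamma_i}(y)\rangle_x. \tag{A2}$$

Define $\hat A_\gamma$ by using $\hat h_j$ in place of $h_j$. Define $\hat\kappa_l$ by using $\hat A_\gamma$ throughout Eq. (A2). Telescoping gives $\|A_\gamma-\hat A_\gamma\|\le|\gamma|e^{|\gamma|}\eta$.

Each summand of Eq. (A2) thus has modulus at most $C^l\|\Delta\rho_R\|_F^2$, and the replacement changes it by at most $C^l\eta\|\Delta\rho_R\|_F^2$. By Proposition 1(ii), $\|\Delta\rho_R\|_F^2\le4\sum_{j\in R[1]}q_j$. Each $j$ lies in $R[1]$ for at most $C^l$ clusters. This proves the first two bounds in Eq. (10).

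*Step III. Separating the two samples.* Fix $\Gamma$ and let $V_\Gamma=\sum_{j\in R[1]}(q_j+\|\Delta\hat h_j\|^2)$. Call a real function $f$ of one sample *tame* if $|f|\le1$, if $(\Delta f)^2\le C^lV_\Gamma$ for all pairs, and if $f$ is computable in time $C^l$. For Pauli strings $\Pi,\Pi'$ on $R$ and $\gamma\in\Gamma$, the functions

$$\langle\Pi\rangle_x,\qquad\frac{2^{-|R|}}{\operatorname{Tr}\rho_R(x)^2},\qquad e^{-|\gamma|}2^{-|R|}\operatorname{Re}\operatorname{Tr}\big(\Pi\hat A_\gamma(x)\Pi'\big)$$

are tame. For the first, use Proposition 1(ii). For the second, also use $|\Delta\operatorname{Tr}\rho_R^2|\le2\|\Delta\rho_R\|_1$ and $\operatorname{Tr}\rho_R^2\ge2^{-|R|}$. For the third, use $\|\Delta\hat A_\gamma\|\le|\gamma|e^{|\gamma|}\max_{j\in S_\Gamma}\|\Delta\hat h_j\|$. Products of $O(l)$ tame functions are tame, after enlarging $C$.

In the summand of $\hat\kappa_l$, expand both copies of $\Delta\rho_R$ in Pauli strings. Expand each $\hat A_{\gamma_i}$ with $i\ge2$ in Pauli strings on its own support, which has at most $C|\gamma_i|$ qubits. The summand becomes a combination of at most $C^l$ terms

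$$u(x)\,v(y)\,\Delta a\,\Delta b,$$

with $u,v,a,b$ tame and constant real coefficients of modulus at most $C^l$.

*Step IV. Restoring shift invariance.* For any four functions,

$$\begin{aligned}2u(x)v(y)\,\Delta a\,\Delta b={}&\Delta(ua)\Delta(vb)+\Delta(ub)\Delta(va)-\Delta(uab)\Delta v-\Delta u\,\Delta(vab)\\&+\big[\Delta u\,\Delta(va)-\Delta v\,\Delta(ua)\big]\Delta b .\end{aligned} \tag{A3}$$

Expanding the products shows that the first line on the right equals $[u(x)v(y)+v(x)u(y)]\Delta a\Delta b$. The second line equals $[u(x)v(y)-v(x)u(y)]\Delta a\Delta b$.

Products of differences are converted to powers by polarization:

$$\Delta f_1\Delta f_2=4\sum_{s=\pm1}s\Big(\Delta\frac{f_1+sf_2}4\Big)^2,$$

$$\Delta f_1\Delta f_2\Delta f_3=9\sum_{s,s'=\pm1}ss'\Big(\Delta\frac{f_1+sf_2+s'f_3}6\Big)^3.$$

This yields Eq. (9), with tame functions satisfying $|\theta_\alpha|\le1/2$. Finally,

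$$\sum_\alpha|c_\alpha|(\Delta\theta_\alpha)^2\le C^l\sum_{|\Gamma|=l}V_\Gamma\le C^lV.$$

The bounds on size and time follow from the counts in Steps I and III. Each $\theta_\alpha$ is built from data within one set $R$. $\square$

## Supplementary Note 3. The polynomial filter

*Proof of Proposition 4.* By (P1), the spectrum of $H=H(y)$ lies in $\{0\}\cup[1,\infty)$. The eigenvalue $0$ has probability $K$ in the state $|\psi(x)\rangle$. On near pairs, $q=O(L)$.

*Step I. General parent systems.* The first bound in Eq. (10), together with Cauchy's estimate in Eq. (8), gives $\langle H^k\rangle_x\le(Bk)^ke^q$ for a constant $B\ge1$. Put $a=16Bk$ and

$$p(s)=T_k\Big(\frac{a+1-2s}{a-1}\Big)\Big/\,T_k\Big(\frac{a+1}{a-1}\Big),$$

where $T_k$ is the Chebyshev polynomial. Then $p(0)=1$. On $[1,a]$,

$$|p(s)|\le2\Big(\frac{\sqrt a-1}{\sqrt a+1}\Big)^k\le2e^{-2k/\sqrt a}.$$

For $s>a$, the bound $|T_k(v)|\le(2|v|)^k$ for real $|v|\ge1$ gives $|p(s)|\le(8s/a)^k$. Therefore

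$$|\langle p(H)\rangle_x-K|\le2e^{-\frac12\sqrt{k/B}}+2^{-k}e^q,$$

which is at most $\varepsilon$ for a suitable $k=\Theta(L^2)$.

*Step II. Regular maps.* Now $H$ has integer spectrum. Take $p(s)=\prod_{i=1}^k(1-s/i)$. Then $p(0)=1$, and $|p(s)|\le\binom sk\le2^{-k}3^s$ for every integer $s\ge1$.

Use the $C_0$ color classes from Supplementary Note 1. The commuting projectors $h_j$ have a joint distribution and are independent within each class. Hölder's inequality across the classes gives

$$\langle3^H\rangle_x\le\prod_j\big(1+3^{C_0}\langle h_j\rangle_x\big)^{1/C_0}\le e^{C\kappa_1}\le e^{Cq}.$$

The error is at most $2^{-k}e^{Cq}$, so $k=\Theta(L)$ suffices.

*Step III. Coefficients.* Both polynomials satisfy $|p(s)|\le5^k$ on the complex disc $|s|\le k$. In Step I, the argument of $T_k$ has modulus at most 2 there, and the denominator is at least 1. In Step II, $|p(s)|\le\binom{2k}k$. Cauchy's estimate gives $l!\,|p_l|\le5^kl!/k^l\le5^k$ for $l\le k$. $\square$

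## Supplementary Note 4. Fourier features for exponentials

*Proof of Proposition 5.*

*Step I. Characteristic functions.* Put $\beta(u)=e^{iu}-1-iu$, so that $\operatorname{Re}\beta(u)\le0$ and $|\beta(u)|\le u^2/2$. Consider functions of Lévy–Khintchine form,

$$\varphi=-\sum_\alpha b_\alpha(\Delta\theta_\alpha)^2+\sum_\alpha\sum_{\nu\in2\mathbb Z+1}b_{\alpha\nu}\,\beta(\nu\Delta\theta_\alpha), \tag{A4}$$

with nonnegative coefficients and $b_{\alpha\nu}=O(\nu^{-4})$ for each $\alpha$. For $s\ge0$, the function $e^{s\varphi}$ is a Fourier kernel of weight 1, with frequencies

$$\omega_\alpha=\sqrt{2sb_\alpha}\,Z_\alpha+\sum_\nu\nu\,(Y_{\alpha\nu}-sb_{\alpha\nu}).$$

Here the $Z_\alpha$ are standard Gaussian variables, the $Y_{\alpha\nu}$ are Poisson variables of mean $sb_{\alpha\nu}$, and all are independent.

*Step II. Decomposing $g$.* The square-wave series is $\sum_{\nu=1,3,\dots}(-1)^{(\nu-1)/2}\nu^{-1}\cos\nu u=\pi/4$ for $|u|<\pi/2$. Integrating it three times from $0$, and using $\nu u-\sin\nu u=\frac i2[\beta(\nu u)-\beta(-\nu u)]$, gives

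$$u^3=\frac{12i}\pi\sum_{\nu\in2\mathbb Z+1}\frac{(-1)^{(\nu-1)/2}}{\nu^4}\,\beta(\nu u)\qquad(|u|\le1).$$

Substitute this into the cubic terms of $g$. Split each coefficient into the positive and negative parts of its real and imaginary parts. We obtain

$$g=\sum_{\zeta\in\{1,-1,i,-i\}}\zeta\varphi_\zeta,$$

with each $\varphi_\zeta$ of the form (A4). Since $\sum_{\nu\in2\mathbb Z+1}\nu^{-2}=\pi^2/4$, the pairs under consideration satisfy $|\varphi_\zeta|\le(3\pi/2)t\le5t$.

*Step III. Complex powers.* Let $m=\lceil20t\rceil$ and $v=e^{\varphi_\zeta/m}$. Then $v$ has weight 1. Because $\operatorname{Re}\varphi_\zeta\le0$, we have $|v-1|\le|\varphi_\zeta|/m\le1/4$ on these pairs. The binomial series gives

$$e^{\zeta\varphi_\zeta}=\sum_{j\ge0}\binom{\zeta m}j(v-1)^j,\qquad\Big|\binom{\zeta m}j\Big|\le\binom{m+j-1}j\le2^{m+j}.$$

Truncation at $j=J\ge m$ has error at most $2^{m-J}$. Since $v-1$ has weight 2, the truncated series has weight at most $2^{m+2J+1}$.

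The product of the four truncations differs from $e^g$ by at most $4(e^{5t}+1)^32^{m-J}$. This is at most $\delta$ for some $J=O(t+\log(1/\delta))$, and the weight of the product is then $(e^t/\delta)^{O(1)}$.

*Step IV. Sampling.* Expand each truncation in powers $v^j=e^{(j/m)\varphi_\zeta}$ with $j\le J$, and choose one power with probability proportional to the modulus of its coefficient. Then draw its frequencies as in Step I. This needs $|I|$ Gaussian variables and, in expectation, $O(J\sum_\alpha|c_\alpha|)$ Poisson jumps. Each jump size $\nu$ is drawn by inversion in constant expected time, because its probabilities decay as $\nu^{-4}$. $\square$
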